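\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Controllability of the 2D Euler system by arbitrarily weak finite-dimensional forces}
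\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D Euler system on the torus forced by a combination of three fixed vector fields, with coefficients bounded by an arbitrarily small number. We prove that it is globally approximately controllable in $L^q$ for every $q<2$ and, at the same time, exactly controllable in finite-dimensional projections. Earlier results on finite-dimensional forces need an amplitude that depends on the data and on the accuracy. Our proof replaces the recurrence argument available for Galerkin approximations by a degree argument on a family of concentrated vortices. We also show that an arbitrarily weak force in five Fourier modes brings any flow of zero mean arbitrarily close to rest in $L^2$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper deals with the 2D Euler system for an ideal incompressible fluid on the torus $\T^2=\R^2/2\pi\Z^2$:
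\begin{equation}\label{euler}
\p_tu+(u\cdot\nabla)u+\nabla p=f(t,x),\qquad \diver u=0,\qquad u(0)=u_0 .
\end{equation}
Here $u$ is the velocity and $p$ is the pressure. The force is governed by three scalar controls,
\begin{equation}\label{force}
f(t,x)=\big(\eta_1(t),\eta_2(t)\big)+\eta_3(t)\varphi(x),
\end{equation}
which are measurable functions subject to the constraint
\begin{equation}\label{bound}
|\eta_i(t)|\le a,\qquad i=1,2,3 .
\end{equation}
The number $a>0$ is given in advance and can be as small as one likes. The control time is free.

Let $H^\infty$ be the space of smooth divergence-free vector fields on $\T^2$. The profile $\varphi\in H^\infty$ has zero mean, and we assume that the Fourier coefficients of $g=\curl\varphi$ satisfy
\begin{equation}\label{profile}
\hat g(k)\neq0\qquad\text{for all } k\in\Z^2\setminus\{0\}.
\end{equation}
No lower bound is required. One may take $\hat g(k)=e^{-|k|^2}$ for $k\ne0$, and then the force is small in every analytic norm. One may also take $\varphi=\nabla^\perp[\psi(x/r)]$, where $\psi\in C_0^\infty(\R^2)$ has non-zero integral. The Fourier transform of $\psi$ is entire and does not vanish at the origin, so \eqref{profile} holds for all but countably many small $r$. Moreover, up to gradients, the two constant fields in \eqref{force} can be replaced by fields $(\zeta(x_1),0)$ and $(0,\zeta(x_2))$, where $\zeta$ has mean one. The whole force can thus be supported in two arbitrarily thin strips.

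\begin{mt}
Let \eqref{profile} hold and let $a>0$. For any $u_0,u_1\in H^\infty$, any $q\in[1,2)$, any $\e>0$, and any finite-dimensional subspace $F\subset H^\infty$, there are a time $T>0$ and controls satisfying \eqref{bound} such that the solution of \eqref{euler}, \eqref{force} satisfies
\begin{equation}\label{goal}
\|u(T)-u_1\|_{L^q}<\e,\qquad \mathsf P_Fu(T)=\mathsf P_Fu_1,
\end{equation}
where $\mathsf P_F$ is the $L^2$-orthogonal projection onto $F$. Moreover, there is $\nu_0>0$, depending on the above data, such that the same conclusion holds for the Navier--Stokes system with any viscosity $\nu\le\nu_0$.
\end{mt}

Since the energy can grow only at a rate limited by $a$, the time $T$ cannot be prescribed. For a fixed positive viscosity, bounded controls keep the oscillating part of the velocity bounded, so $\nu_0$ must depend on the data. Iterating the Main Theorem, we obtain the following property.

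\begin{corollary*}
For any $a>0$ and $u_0\in H^\infty$, there are controls on $[0,\infty)$ satisfying~\eqref{bound} such that the trajectory of \eqref{euler}, \eqref{force} is dense in the space of divergence-free $L^q$ vector fields for every $q\in[1,2)$.
\end{corollary*}

Two cases remain open. The first is the endpoint $q=2$, which we reach only for the target $u_1=0$ (Section~\ref{S:C1}). The second is that of forces spanned by finitely many Fourier modes. For these we again treat only the target $u_1=0$, in the $L^2$ norm (Theorem~\ref{T:five}).

The study of fluids controlled by finite-dimensional forces was started by Agrachev and Sarychev~\cite{AS05,AS06}. They proved that the 2D Navier--Stokes and Euler systems are $L^2$-approximately controllable, and controllable in projections, by a few Fourier modes. Shirikyan~\cite{Sh06} and Nersisyan~\cite{Ni10} obtained 3D versions, and Rodrigues~\cite{Ro24} considered the Euler system in planar domains. Nersesyan~\cite{Ne21} gave a proof based on a linear test. The problem of localising such forces in space was raised in~\cite{Ag14}. It was approached by Nersesyan and Rissel~\cite{NR25} and recently solved on the torus by Buffe, Duca, and Parada~\cite{BDP26}. All these works use controls that are large enough to dominate the free dynamics. Their amplitude depends on the endpoints and on the accuracy.

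For conservative systems of finite dimension, large controls are unnecessary. By the theorems of Lobry~\cite{Lo74} and Bonnard~\cite{Bo81}, a recurrent drift and the Lie bracket condition imply controllability by arbitrarily small controls. This applies to Galerkin approximations of the Euler system (see also~\cite{Ha05}). The argument does not extend to the PDE, because the Poincar\'e recurrence theorem is not available for smooth flows. Indeed, Nadirashvili~\cite{Na91} found wandering solutions in an annulus. To our knowledge, no global controllability result for the Euler system was known for finite-dimensional forces of prescribed amplitude. Small forces of a different kind were studied by Shnirelman~\cite{Sn99}, who connected parallel flows of equal energy and momentum by forces that are small in $L^1_tL^2_x$. Those forces range over an infinite-dimensional space, and their derivatives are not small.

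Our proof has two parts. The first is a form of Coron's return method~\cite{Co96}. We use the reference solution
$$
u(t,x)=V(t)\,b,\qquad b=(1,\sqrt2),
$$
where the speed $V(t)$ is slowly raised to a large value and later slowly lowered. In the frame moving with this flow, the Fourier modes of $\varphi$ oscillate at distinct frequencies, so the single control $\eta_3$ can act on each of them separately. Reference solutions generated by the finite-dimensional control itself were used in~\cite{Ne21}, and rigid translations in~\cite{NR25}.

With bounded controls, lowering the speed takes a very long time, during which the fluid evolves freely and any prepared state is lost. The second part of the proof overcomes this difficulty. We prepare a whole family of flows, one for each configuration of at most $N$ positive concentrated vortices in a uniform negative background. We do not follow the individual members of this family. We use only that their energy and the range of their vorticity are conserved. A degree argument then shows that, however long one waits, some member has the required moments. Sets of measures with at most $N$ atoms play a similar topological role in the work of Bahri and Coron~\cite{BC88} and of Djadli and Malchiodi~\cite{DM08} on elliptic problems. The use of energy to keep vorticity concentrated is classical; see~\cite{Tu83,MP94}.

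Section~\ref{S:1} contains the degree argument and reduces controllability to two conditions. These are verified in Section~\ref{S:2}. Section~\ref{S:3} is devoted to forces with five Fourier modes.

\subsection*{Notation}

The measure $\mathrm dx$ on $\T^2$ has total mass one. It is used to define the norms $\|\cdot\|_{L^q}$, the pairing $\lag\cdot,\cdot\rag$, convolutions, and Fourier coefficients. We write $\|\cdot\|=\|\cdot\|_{L^2}$, $\bar u=\int u\dd x$, and $J_T=[0,T]$. The Sobolev spaces are denoted by $H^s$, and $|x|$ is the distance from $x\in\T^2$ to the origin.

\smallskip\noindent
$\nabla^\perp=(-\p_2,\p_1)$, and $K=\nabla^\perp\Delta^{-1}$ is the Biot--Savart operator, extended by zero on constants. Thus $u=\bar u+K\omega$, where $\omega=\curl u$. The kernel of $K$ is denoted by the same letter. It is $O(|x|^{-1})$, so it belongs to $L^q$ for $q<2$.

\smallskip\noindent
The energy of a function $\rho$ is
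$$
E(\rho)=\|K\rho\|^2=\sum_{k\ne0}\frac{|\hat\rho(k)|^2}{|k|^2}=\iint G(x-y)\rho(x)\rho(y)\dd x\dd y,
$$
where the Green function satisfies $G(x)=2\pi\log(1/|x|)+O(1)$.

\smallskip\noindent
$\PP$ is the compact space of probability measures on $\T^2$, with a distance $\mathsf d$ that defines the weak topology. We identify densities with measures, and we set
$$
S(\mu)=\sum_{x\in\T^2}\mu(\{x\})^2,\qquad \mu\in\PP .
$$

\noindent
$\PP_N\subset\PP$ is the compact set of measures supported by at most $N$ points, and $\PP_N^*=\PP_N\setminus\PP_{N-1}$. The set $\PP_N^*$ is open in $\PP_N$. It is a manifold of dimension $3N-1$, with local coordinates given by the positions of the atoms and $N-1$ of their masses.

\section{Topological test for controllability}\label{S:1}

\subsection{Perturbative result}

Along with \eqref{euler}, we consider the system
\begin{equation}\label{ns}
\p_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad\diver u=0,\qquad u(0)=u_0,
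\end{equation}
where $\nu\ge0$.

\begin{proposition}\label{P:wp}
Let $u_0\in H^\infty$ and let $f\in L^\infty(J_T,H^s)$ for all $s$. Then \eqref{ns} has a unique solution belonging to $C(J_T,H^s)$ for all $s$, and its norms are bounded in terms of $T$ and the norms of the data. Moreover:
\begin{itemize}
\item[(i)] Let $\nu$ and $u_0$ be fixed. If a sequence of forces is bounded in every $L^\infty(J_T,H^s)$ and converges in the sense of distributions, then the solutions converge in every $C(J_T,H^s)$ to the solution with the limiting force.
\item[(ii)] If $u$ solves \eqref{euler} and $\tilde u$ solves \eqref{ns} with the same force, then
$$
\|\tilde u(T)-u(T)\|^2\le C\big(\|\tilde u(0)-u(0)\|^2+\nu\big),
$$
where $C$ depends only on $T$ and $\sup_t\|\nabla u(t)\|_{L^\infty}$.
\end{itemize}
\end{proposition}

Existence, uniqueness, and the bounds are classical; see Chapter~3 in~\cite{MB02}. Property~(i) follows from these bounds, the Arzel\`a--Ascoli theorem, and uniqueness. Property~(ii) follows from the energy inequality
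$$
\frac{\mathrm d}{\mathrm dt}\|\tilde u-u\|^2\le2\|\nabla u\|_{L^\infty}\|\tilde u-u\|^2+\frac\nu2\|\nabla u\|^2 .
$$

We shall also add to the force a feedback term $\Lambda u$, where $\Lambda$ is a bounded finite-rank operator in $L^2$ with smooth range. In this case $\|u(t)\|$ grows at most exponentially, so the force is bounded in every $H^s$ on finite intervals. Hence the solution is still global, unique, and continuous with respect to $u_0$.

\subsection{Energy and concentration}

For $n\ge2$, let $F_n\ge0$ be the Fej\'er kernel, with Fourier coefficients $(1-|k_1|/n)_+(1-|k_2|/n)_+$, and let
$$
\chi_n=(1-n^{-1})F_n+n^{-1}.
$$
The functions $\chi_n$ are trigonometric polynomials and probability densities. They converge weakly to the Dirac mass at zero, and
\begin{equation}\label{chi}
n^{-1}\le\chi_n\le n^2,\qquad \big(1-3|k|/n\big)_+\le\hat\chi_n(k)\le1 .
\end{equation}

\begin{lemma}\label{L:en}
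{\rm(i)} There is an absolute constant $C$ such that, for any $\mu\in\PP$ with finite support,
$$
E(\chi_n*\mu)\ge2\pi S(\mu)\log n-C .
$$
{\rm(ii)} Let $n_j\to\infty$, and let $\rho_j\le2n_j^2$ be probability densities converging weakly to $\sigma\in\PP$. Then
$$
\limsup_{j\to\infty}\frac{E(\rho_j)}{2\pi\log n_j}\le S(\sigma).
$$
\end{lemma}

\begin{proof}
(i) If $\mu=\sum m_i\delta_{z_i}$, then $E(\chi_n*\mu)=\sum_{i,j}m_im_jG_n(z_i-z_j)$, where $G_n=G*\chi_n*\chi_n\ge\inf G>-\infty$. It remains to note that, by \eqref{chi},
$$
G_n(0)\ge\sum_{0<|k|\le n}\frac{1-6|k|/n}{|k|^2}\ge2\pi\log n-C .
$$

(ii) Let $\zeta_r:\T^2\to[0,1]$ be a continuous function equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge2r$. Then
$$
G(x)\le C_r+2\pi\zeta_r(x)\log n_j+2\pi\log_+\frac1{n_j|x|}.
$$
The integral of the last term is $O(n_j^{-2})$, so its contribution to $E(\rho_j)$ is bounded. The upper limit in question is therefore at most $\iint\zeta_r(x-y)\,\sigma(\mathrm dx)\sigma(\mathrm dy)$. This integral tends to $S(\sigma)$ as $r\to0$.
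\end{proof}

\begin{definition}\label{D:def}
A \emph{deformation of order $n$} is a continuous map $\Psi:\PP_N\times[0,1]\to\PP$ whose values are densities and which satisfies $\Psi(\mu,0)=\chi_n*\mu$ and
\begin{equation}\label{def}
0\le\Psi(\mu,s)\le2n^2,\qquad E(\Psi(\mu,s))\ge E(\chi_n*\mu)-1
\end{equation}
for all $\mu\in\PP_N$ and $s\in[0,1]$.
\end{definition}

The next proposition says that such a deformation cannot avoid prescribed moments. The term $v$ will account for the initial condition and the viscosity.

\begin{proposition}\label{P:deg}
Let $\rho_1$ be a smooth positive probability density, and let $\TT\subset C^\infty(\T^2,\R)$ be a finite-dimensional subspace. There are integers $N,n\ge2$ and a number $\beta>0$ with the following property. For any deformation $\Psi$ of order $n$ and any continuous map $v:\PP_N\to L^2(\T^2,\R^2)$ with $\sup\|v\|\le\beta$, there is $\mu\in\PP_N$ such that
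\begin{equation}\label{mom}
\lag\Psi(\mu,1)+\curl v(\mu)-\rho_1,h\rag=0\qquad\text{for all }h\in\TT .
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1. An atomic measure with the required moments.} Equality \eqref{mom} always holds for constant $h$. We may thus assume that $\TT$ has a basis $h_1,\dots,h_m$, $m\ge1$, consisting of functions with zero mean. Let $\lambda_N$ be uniform distributions on $N$ distinct points such that $\lambda_N\to\rho_1$ weakly. For $c\in\R^m$, we set $\kappa_c(x)=x+\sum_jc_j\nabla h_j(x)$ and
$$
\Theta_N(c)=\Big(\int h_i\circ\kappa_c\dd\lambda_N\Big)_{i\le m},\qquad
\Theta(c)=\Big(\int(h_i\circ\kappa_c)\,\rho_1\dd x\Big)_{i\le m}.
$$
Then $\Theta_N\to\Theta$ in $C^1$ on bounded sets. The matrix $\Theta'(0)$ has entries $\int\nabla h_i\cdot\nabla h_j\,\rho_1\dd x$, so it is invertible. By the inverse function theorem, for large $N$ there is a small $c$ such that $\Theta_N(c)=\Theta(0)$, the matrix $\Theta_N'(c)$ is invertible, and $\kappa_c$ is a diffeomorphism. We fix such $N\ge2$ and $c$.

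Let $\mu_*$ be the image of $\lambda_N$ under $\kappa_c$. It has $N$ atoms of mass $1/N$, and its moments on $\TT$ are those of $\rho_1$. Since $\Theta_N'(c)$ is invertible, the functions $\mu\mapsto\int h_i\dd\mu$, $i\le m$, on $\PP_N^*$ have independent differentials at $\mu_*$. The values and gradients of a smooth function $h$ at the atoms can be prescribed freely, so every covector at $\mu_*$ is the differential of some function $\mu\mapsto\int h\dd\mu$. We can therefore add smooth functions $h_{m+1},\dots,h_d$, $d=3N-1$, in such a way that the map
$$
\Phi:\PP\to\R^d,\qquad\Phi(\sigma)=\Big(\int h_i\dd(\sigma-\mu_*)\Big)_{i\le d},
$$
restricts to a local diffeomorphism on $\PP_N^*$ near $\mu_*$.

\smallskip
{\it Step 2. Isolation of $\mu_*$.} We claim that there is $r>0$ such that, for $\sigma\in\PP$,
\begin{equation}\label{iso}
\mathsf d(\sigma,\mu_*)\le r,\quad\Phi(\sigma)=0,\quad S(\sigma)\ge1/N\qquad\Longrightarrow\qquad\sigma=\mu_* .
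\end{equation}
Let $\sigma$ run through a sequence that tends to $\mu_*$ and satisfies $\Phi(\sigma)=0$ and $S(\sigma)\ge1/N$. Fix disjoint discs $D_1,\dots,D_N$ centred at the atoms of $\mu_*$. Let $m_j$ be the largest mass of an atom of $\sigma$ in $D_j$, with $m_j=0$ if there is none. We have
$$
\frac1N\le S(\sigma)\le\sum_jm_j\,\sigma(D_j)+\sigma\big(\T^2\setminus\cup_jD_j\big)^2,\qquad m_j\le\sigma(D_j)\to\frac1N .
$$
It follows that $m_j\to1/N$ for each $j$. The corresponding atoms then tend to the centres of the discs. Hence
$$
\sigma=(1-\tau)\lambda+\tau\lambda',\qquad0\le\tau\to0,
$$
where $\lambda\in\PP_N^*$ tends to $\mu_*$, and $\lambda'\in\PP$ gives no mass to the atoms of $\lambda$.

Since $\Phi(\sigma)=0$, we have $\Phi(\lambda)=O(\tau)$. By Step~1, the masses of the atoms of $\lambda$ are $1/N+O(\tau)$. Their sum is one, so $S(\lambda)=1/N+O(\tau^2)$. Therefore
$$
\frac1N\le S(\sigma)\le(1-\tau)^2S(\lambda)+\tau^2=\frac1N-\frac{2\tau}N+O(\tau^2).
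$$
Thus eventually $\tau=0$. Then $\Phi(\lambda)=0$, and so $\sigma=\lambda=\mu_*$. This proves \eqref{iso}.

\smallskip
{\it Step 3. Location of the approximate zeros.} We extend any deformation of order $n$ to negative values of $s$ by
$$
\Psi(\mu,s)=|s|\,\mu+(1-|s|)\,\chi_n*\mu,\qquad s\in[-1,0].
$$
We claim that there are $n$ and $\beta'>0$ such that, for every deformation of order $n$ and all $(\mu,s)\in\PP_N\times[-1,1]$, the inequalities
\begin{equation}\label{loc1}
\mathsf d(\Psi(\mu,s),\mu_*)\le r,\qquad|\Phi(\Psi(\mu,s))|\le\beta'
\end{equation}
imply that
\begin{equation}\label{loc2}
\mathsf d(\Psi(\mu,s),\mu_*)<r,\qquad\mu\in\PP_N^* .
\end{equation}
Suppose the contrary. Then there are $n_j\to\infty$, deformations $\Psi_j$ of order $n_j$, and points $(\mu_j,s_j)$ violating \eqref{loc2}, such that $\sigma_j=\Psi_j(\mu_j,s_j)$ converges to a measure $\sigma$ with $\mathsf d(\sigma,\mu_*)\le r$ and $\Phi(\sigma)=0$. We may assume that one of the following two cases holds for all $j$. Note that $S\ge1/N$ on $\PP_N$.

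If $s_j\le0$, then $\mu_j\to\sigma$, so $\sigma\in\PP_N$. By \eqref{iso}, $\sigma=\mu_*$. Thus both $\sigma_j$ and $\mu_j$ tend to $\mu_*$, and \eqref{loc2} holds for large $j$.

If $s_j>0$, then \eqref{def} and Lemma~\ref{L:en} give
$$
S(\sigma)\ge\limsup_{j\to\infty}S(\mu_j)\ge1/N .
$$
Again $\sigma=\mu_*$ by \eqref{iso}, and it follows that $S(\mu_j)\to1/N$. Since $S\ge1/(N-1)$ on $\PP_{N-1}$, we have $\mu_j\in\PP_N^*$ for large $j$. So \eqref{loc2} holds for large $j$ in this case too, and the claim is proved.

\smallskip
{\it Step 4. Degree.} Choose $\beta$ so small that $R(\mu)=(\lag\curl v(\mu),h_i\rag)_{i\le d}$ satisfies $|R(\mu)|\le\beta'$. Consider the continuous map
$$
H(\mu,s)=\Phi(\Psi(\mu,s))+\max\{s,0\}\,R(\mu)\in\R^d
$$
and the following relatively open subset of $\PP_N^*\times[-1,1]$:
$$
W=\{(\mu,s)\in\PP_N^*\times[-1,1]:\ \mathsf d(\Psi(\mu,s),\mu_*)<r\}.
$$
By Step~3, the set of zeros of $H$ in $W$ coincides with
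$$
\{(\mu,s)\in\PP_N\times[-1,1]:\ \mathsf d(\Psi(\mu,s),\mu_*)\le r,\ H(\mu,s)=0\},
$$
so it is compact. The sections $W_s$ are open subsets of a manifold of dimension $d$. Hence the degree modulo two of $H(\cdot,s):W_s\to\R^d$ at zero is well defined and, by homotopy invariance, independent of $s$ (cf.~\S4 in~\cite{Mi65}).

For $s=-1$, we have $H=\Phi$. Its only zero in $W_{-1}$ is $\mu_*$ by \eqref{iso}, and this zero is non-degenerate by Step~1. The degree thus equals one, so $H(\mu,1)=0$ for some $\mu$. The first $m$ components of this equality give \eqref{mom}.
\end{proof}

\subsection{Formulation and proof}

Let $\UU$ be a compact subset of a finite-dimensional space of smooth vector fields. We call a force \emph{admissible} if it is measurable in time and takes values in $\UU$. We introduce two conditions on the Euler system.

\begin{itemize}
\item[(C$_1$)] {\sl For any $u_0\in H^\infty$ and $\e>0$, there are $T>0$ and an admissible force such that the solution of \eqref{euler} satisfies $\bar u(T)=0$ and $\|u(T)\|<\e$.}

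\item[(C$_2$)] {\sl For any integers $N,n\ge2$, any $A>0$, and any $y\in\R^2$, there are $T>0$, admissible forces $f^\mu$ depending continuously on $\mu\in\PP_N$ in the norm of $L^1(J_T,L^2)$, and a deformation $\Psi$ of order $n$ such that the solutions $u^\mu$ of \eqref{euler} with $u_0=0$ and $f=f^\mu$ satisfy}
$$
\bar u^\mu(T)=y,\qquad\curl u^\mu(T)=A\big(\Psi(\mu,1)-1\big).
$$
\end{itemize}

\begin{theorem}\label{T:test}
Assume that Conditions {\rm(C$_1$)} and {\rm(C$_2$)} hold. Then, for any $u_0,u_1,q,\e,F$ as in the Main Theorem, there is $\nu_0>0$ with the following property. For any $\nu\in[0,\nu_0]$, there are $T>0$ and an admissible force such that the solution of \eqref{ns} satisfies \eqref{goal}.
\end{theorem}

\begin{proof}
{\it Step 1. Choice of the moments.} We set
$$
\omega_1=\curl u_1,\qquad A=1+\|\omega_1\|_{L^\infty},\qquad\rho_1=1+\omega_1/A .
$$
Then $\rho_1$ is a smooth positive probability density. Since $q<2$, there is a real vector-valued trigonometric polynomial $K_0$ such that
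\begin{equation}\label{K0}
2A\,\|K-K_0\|_{L^q}<\e/2 .
\end{equation}
Let $\TT$ be spanned by the functions $\cos(k\cdot x)$ and $\sin(k\cdot x)$ with $k$ in the spectrum of $K_0$, and by the functions $\Delta^{-1}\curl z$ with $z\in F$. Let $N,n,\beta$ be given by Proposition~\ref{P:deg}. Let $T_2$, $f^\mu$, $u^\mu$, $\Psi$ be given by Condition~(C$_2$) with $y=\bar u_1$.

\smallskip
{\it Step 2. Concatenation.} Starting from $u_0$, we first apply a force given by Condition~(C$_1$) during a time $T_1$, and then the force $f^\mu$. Let $\tilde u^\mu$ be the resulting solution of \eqref{ns}. We set $T=T_1+T_2$ and
$$
v(\mu)=\tilde u^\mu(T)-u^\mu(T_2).
$$
The mean velocity obeys the equation $\p_t\bar u=\bar f$ for every $\nu$, so $v(\mu)$ has zero mean. By Proposition~\ref{P:wp}, the map $v$ is continuous, and the fields $\nabla u^\mu$ are bounded uniformly in $\mu$. We apply property~(ii) of that proposition on each of the two time intervals. Choosing first the accuracy in (C$_1$) and then $\nu_0$, we can make $\sup_\mu\|v(\mu)\|$ as small as we wish for all $\nu\le\nu_0$. In particular, we may assume that
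\begin{equation}\label{vsmall}
\|v(\mu)\|\le A\beta,\qquad\|v(\mu)-K_0*\curl v(\mu)\|<\e/2\qquad\text{for all }\mu\in\PP_N .
\end{equation}

\smallskip
{\it Step 3. Conclusion.} The difference $w=\tilde u^\mu(T)-u_1$ has zero mean, and
$$
\curl w=A\big(\Psi(\mu,1)-\rho_1\big)+\curl v(\mu).
$$
By Proposition~\ref{P:deg} applied to $v/A$, there is $\mu$ for which $\curl w$ is orthogonal to $\TT$. For $z\in F$, we then have $\lag w,z\rag=-\lag\curl w,\Delta^{-1}\curl z\rag=0$. This is the second relation in \eqref{goal}. We also have $K_0*\curl w=0$, whence
$$
w=A\,(K-K_0)*\big(\Psi(\mu,1)-\rho_1\big)+v(\mu)-K_0*\curl v(\mu).
$$
Both $\Psi(\mu,1)$ and $\rho_1$ are probability densities, so their difference has $L^1$ norm at most~$2$. Young's inequality, \eqref{K0}, and \eqref{vsmall} now give $\|w\|_{L^q}<\e$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:2}

In this section, $\UU$ is the set of forces \eqref{force} satisfying \eqref{bound}, and $\nu=0$.

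\subsection{Formulation in a moving frame}

The mean velocity satisfies $\p_t\bar u=(\eta_1,\eta_2)$. Given enough time, it can be moved from any value to any other by constant admissible controls. Let $\xi(t)\in\R^2$ be a primitive of $\bar u(t)$, and let $\theta(t,x)=\omega(t,x+\xi(t))$. Then
\begin{equation}\label{frame}
\p_t\theta+K\theta\cdot\nabla\theta=\eta_3(t)\,g(x+\xi(t)).
\end{equation}
When $\eta_3=0$, the energy $E(\theta)$, the norm $\|\theta\|$, and the range of $\theta$ are conserved, whatever the controls $\eta_1$ and $\eta_2$.

We shall use \eqref{frame} with $\xi(t)=Vtb$, where $b=(1,\sqrt2)$ and $V$ is large. The numbers $k\cdot b$, $k\in\Z^2$, are pairwise distinct.

\begin{theorem}\label{T:cond}
Under hypothesis \eqref{profile}, Conditions {\rm(C$_1$)} and {\rm(C$_2$)} hold for every $a>0$.
\end{theorem}

The proof is given in the next two subsections.

\begin{proof}[Proof of the Main Theorem and the Corollary]
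The Main Theorem follows from Theorems~\ref{T:test} and~\ref{T:cond}. To prove the Corollary, take a sequence $(u_j)_{j\ge1}$ that is $L^2$-dense in $H^\infty$ and in which each term occurs infinitely often. We apply the Main Theorem successively with the target $u_j$, the exponent $q=2-1/j$, and the accuracy $\e=1/j$. After each application, we use the zero control for a unit of time. Since the $L^q$ norm increases with $q$, the resulting trajectory has the required property.
\end{proof}

\subsection{Checking Condition (C$_1$)}\label{S:C1}

Let $R=\|\curl u_0\|$. Keeping $\eta_3=0$, we bring the mean velocity to the value $Vb$. This does not change $\|\omega\|$. We then set
$$
\eta_1=\eta_2=0,\qquad\eta_3=-\gamma\lag\omega,g\rag,\qquad\gamma=\frac a{1+R\|g\|}.
$$
With this feedback,
$$
\frac{\mathrm d}{\mathrm dt}\|\omega\|^2=-2\gamma\lag\omega,g\rag^2 .
$$
Hence $\|\omega\|\le R$, the control is admissible, and $\lag\omega,g\rag$ is square integrable in time. For each $V$, we can thus find a time $t_V$ such that the function $y_V(t)=\lag\omega(t_V+t),g\rag$ satisfies
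\begin{equation}\label{out}
\int_0^1y_V(t)^2\dd t\le V^{-1}.
\end{equation}

Let us show that $E(\omega(t_V))\to0$ as $V\to\infty$. The function $\theta_V(t,x)=\omega(t_V+t,x+Vtb)$ solves \eqref{frame}, so
$$
|\hat\theta_V(t,k)|\le R,\qquad|\p_t\hat\theta_V(t,k)|\le|k|R^2+a\|g\| .
$$
Any sequence $V\to\infty$ therefore has a subsequence along which, for each $k$, the coefficient $\hat\theta_V(\cdot,k)$ converges uniformly on $[0,1]$ to a function $c_k$. We have
$$
y_V(t)=\sum_{l\ne0}\hat g(l)\,\hat\theta_V(t,-l)\,e^{iVt\,l\cdot b},\qquad\sum_l|\hat g(l)|<\infty .
$$
By the Riemann--Lebesgue lemma, for any $k\ne0$ and $\zeta\in C([0,1])$,
$$
\int_0^1y_V(t)\zeta(t)e^{-iVt\,k\cdot b}\dd t\longrightarrow\hat g(k)\int_0^1c_{-k}(t)\zeta(t)\dd t .
$$
The left-hand side tends to zero by \eqref{out}. In view of \eqref{profile}, all the functions $c_k$ vanish identically. Thus $\omega(t_V)=\theta_V(0)$ tends to zero weakly in $L^2$. As $K$ is compact in $L^2$, we get $E(\omega(t_V))\to0$.

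We fix $V$ such that $E(\omega(t_V))<\e^2$. From the time $t_V$ on, we set $\eta_3=0$ and bring the mean velocity to zero. The quantity $E(\omega)$ is conserved during this last stage, so Condition~(C$_1$) holds.

\subsection{Checking Condition (C$_2$)}

Let $N,n,A,y$ be given. For a real trigonometric polynomial $h$ with zero mean, we write
$$
|h|_g=\sum_{k\ne0}\frac{|\hat h(k)|}{|\hat g(k)|}.
$$
In Steps 1 and 2, we construct solutions of the auxiliary problem
\begin{equation}\label{aux}
\p_t\theta+K\theta\cdot\nabla\theta=h(t,x),\qquad\theta(0)=0,\qquad|h(t)|_g\le a .
\end{equation}
In Step~3, we reproduce them approximately by means of $\eta_3$. The parameters $\delta$, $M$, $\gamma$, $V$ below are chosen in this order, and none of them depends on $\mu\in\PP_N$.

\smallskip
{\it Step 1. Creation of weak vortices.} Let $\rho_0=\chi_n*\mu$. For $t\in[0,1]$, the function $\theta=\delta t(\rho_0-1)$ solves the equation in \eqref{aux} with
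$$
h=\delta(\rho_0-1)+\delta^2t^2K\rho_0\cdot\nabla\rho_0 .
$$
The functions $\rho_0$ form a bounded set in a finite-dimensional space of trigonometric polynomials. We can therefore fix $\delta\in(0,A)$ such that $|h(t)|_g\le a$ for all $\mu$.

\smallskip
{\it Step 2. Amplification.} For $t\ge1$, we continue the solution with the feedback
$$
h=\gamma\,\chi_M*\theta,\qquad\gamma>0 .
$$
Let $\alpha(t)=\delta e^{\gamma(t-1)}$, and define $T_0>1$ by $\alpha(T_0)=A$. The function $\rho=1+\theta/\alpha$ has mean one and satisfies
\begin{equation}\label{rho}
\p_t\rho+\alpha K\rho\cdot\nabla\rho=\gamma(\chi_M*\rho-\rho),\qquad\rho(1)=\rho_0 .
\end{equation}
Since $\chi_M$ is a probability density, the right-hand side is non-positive at a maximum of $\rho$ and non-negative at a minimum. By the maximum principle and \eqref{chi},
\begin{equation}\label{range}
n^{-1}\le\rho(t,x)\le n^2 .
\end{equation}
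In particular, $\rho(t)$ is a probability density and $\|\rho(t)\|^2\le n^2$. The transport term in \eqref{rho} conserves the energy. Using \eqref{chi} again, we obtain
$$
\frac{\mathrm d}{\mathrm dt}E(\rho)=-2\gamma\sum_{k\ne0}\frac{1-\hat\chi_M(k)}{|k|^2}|\hat\rho(k)|^2\ge-\frac{6\gamma n^2}M .
$$
Now $\gamma(T_0-1)=\log(A/\delta)$ does not depend on $\gamma$. Fixing $M\ge2$ with $M\ge12n^2\log(A/\delta)$, we get, for every $\gamma$,
\begin{equation}\label{loss}
E(\rho(t))\ge E(\rho_0)-\tfrac12,\qquad1\le t\le T_0 .
\end{equation}
The spectrum of $h$ lies in that of $\chi_M$, and $|\hat h(t,k)|\le\gamma\alpha(t)\le\gamma A$. We fix $\gamma$ so small that $|h(t)|_g\le a$ on $[1,T_0]$.

We have thus constructed solutions $\theta^\mu$ of \eqref{aux} on $J_{T_0}$, with right-hand sides $h^\mu$ in a fixed finite-dimensional space. Both depend continuously on $\mu$, uniformly in time.

\smallskip
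{\it Step 3. Realisation by one scalar control.} Starting from rest and keeping $\eta_3=0$, we bring the fluid to the uniform velocity $Vb$. We take this instant as the new origin of time. On $J_{T_0}$, we set $\eta_1=\eta_2=0$ and
$$
\eta_3(t)=\sum_{k\ne0}\frac{\hat h^\mu(t,k)}{\hat g(k)}\,e^{-iVt\,k\cdot b}.
$$
This is a finite sum. It is real, continuous in $\mu$, and bounded by $|h^\mu(t)|_g\le a$. The right-hand side of \eqref{frame} becomes
$$
\eta_3(t)g(x+Vtb)=h^\mu(t,x)+\sum_{k\ne l}\hat h^\mu(t,k)\frac{\hat g(l)}{\hat g(k)}\,e^{il\cdot x}e^{iVt\,(l-k)\cdot b},
$$
where $k$ and $l$ are non-zero. It is bounded in every $L^\infty(J_{T_0},H^s)$, uniformly in $V$ and $\mu$. If $V_j\to\infty$ and $\mu_j\to\mu$, then it converges to $h^\mu$ in the sense of distributions, by the Riemann--Lebesgue lemma.

Let $\theta_V^\mu$ be the corresponding solution of \eqref{frame}. By Proposition~\ref{P:wp}(i) and the compactness of $\PP_N$,
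$$
\sup_{\mu\in\PP_N}\|\theta_V^\mu(T_0)-\theta^\mu(T_0)\|_{L^\infty}\to0\qquad\text{as }V\to\infty .
$$
In view of \eqref{range} and \eqref{loss}, we can fix $V$ so large that, for all $\mu$, every point of the segment joining
\begin{equation}\label{seg}
1+\theta^\mu(T_0)/A\qquad\text{and}\qquad1+\theta_V^\mu(T_0)/A
\end{equation}
is a probability density satisfying the inequalities in \eqref{def}.

\smallskip
{\it Step 4. Adjustment of the mean velocity.} For $t\ge T_0$, we set $\eta_3=0$ and use constant controls $\eta_1,\eta_2$, independent of $\mu$, to bring the mean velocity from $Vb$ to $y$. Let this be achieved at a time $T$. No bound on $T$ is needed. The energy and the range of $\theta_V^\mu(t)$ are constant on $[T_0,T]$, and the final vorticity is
$$
\omega^\mu(T,x)=\theta_V^\mu(T,x-\xi(T)),
$$
where $\xi(T)$ does not depend on $\mu$. We define $\Psi(\mu,\cdot)$ by concatenating four paths:
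\begin{itemize}
\item the solution $\rho(t)$ of \eqref{rho} for $t\in[1,T_0]$;
\item the segment \eqref{seg};
\item the functions $1+\theta_V^\mu(t)/A$ for $t\in[T_0,T]$;
\item the translates $1+\theta_V^\mu(T,\cdot-s\xi(T))/A$ for $s\in[0,1]$.
\end{itemize}
Each path is jointly continuous in $\mu$ and its parameter, and each satisfies \eqref{def}. The first starts at $\chi_n*\mu$, and the last ends at $1+\omega^\mu(T)/A$. So $\Psi$ is a deformation of order $n$ with the required endpoint. This proves Condition~(C$_2$), and Theorem~\ref{T:cond} follows.

\section{Controls with five Fourier modes}\label{S:3}

In this section, we show that the fluid can be brought close to rest without the constant fields and without hypothesis \eqref{profile}. We consider flows of zero mean, written in the vorticity form
\begin{equation}\label{vort}
\p_t\omega+K\omega\cdot\nabla\omega=h .
\end{equation}
Let $Y$ be the span of $\cos x_1$, $\sin x_1$, $\cos x_2$, $\sin x_2$, and let $\psi=\sqrt2\cos(x_1+x_2)$.

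\begin{theorem}\label{T:five}
For any $a>0$ and any smooth initial vorticity with zero mean, there is a measurable control $h:[0,\infty)\to Y\oplus\R\psi$ with $\|h(t)\|\le a$ such that the solution of \eqref{vort} satisfies $\|K\omega(j)\|\to0$ as the integer $j$ tends to infinity.
\end{theorem}

The proof combines damping with a small time-periodic signal, as in Coron's stabilisation method for finite-dimensional systems~\cite{Co94}. The signal is an observable family in the sense of~\cite{KNS20}, and we use the construction of such families from functions with dense jumps given in~\cite{Ne21}. The Euler system with damping on some of the Fourier modes, and no such signal, was studied by Elgindi, Hu, and \v Sver\'ak~\cite{EHS17}.

\begin{proof}
{\it Step 1. The feedback.} Let $\mathsf P$ be the orthogonal projection onto $Y$, let $e_1,\dots,e_4$ be an orthonormal basis of $Y$, and let $\gamma\in(0,1)$. Choose disjoint countable dense sets $D_1,\dots,D_4\subset(0,1)$. For each $i$, take a bounded increasing function on $(0,1)$ with zero mean whose set of discontinuities is $D_i$. Taking small multiples of these functions as the derivatives $\dot w_i$, we obtain a $1$-periodic Lipschitz function $w=\sum_iw_ie_i$ with $w(0)=0$ and $\|\dot w+\gamma w\|\le\gamma$. We set
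\begin{equation}\label{fb}
h=\dot w-\gamma(\mathsf P\omega-w)-\gamma\lag\omega,\psi\rag\psi .
\end{equation}

The functional
$$
L(\omega)=\|\omega\|^2-E(\omega)=\sum_{k\ne0}(1-|k|^{-2})|\hat\omega(k)|^2\ge0
$$
is conserved by the free dynamics and is not affected by $Y$-valued forces. A direct computation gives
$$
\frac{\mathrm d}{\mathrm dt}L(\omega)=-\gamma\lag\omega,\psi\rag^2,\qquad
\frac{\mathrm d}{\mathrm dt}E(\omega)\le2\gamma\|\mathsf P\omega\|\big(1-\|\mathsf P\omega\|\big).
$$
Since $E(\omega)\le\|\mathsf P\omega\|^2+L(\omega)$, the energy decreases whenever it exceeds $1+L(\omega(0))$. Hence $\|\omega(t)\|$ is bounded by a constant depending only on $\omega(0)$. We have $\|h\|\le\gamma(1+\|\omega\|)$, so $\|h\|\le a$ for small $\gamma$. Moreover, $\lag\omega,\psi\rag$ is square integrable in time.

\smallskip
{\it Step 2. Limiting trajectories.} Recall that $K\omega\cdot\nabla\omega=\curl\diver(K\omega\otimes K\omega)$. Thus $\p_t\omega$ is bounded in $H^{-2}$. Any sequence of integers $j\to\infty$ has a subsequence along which $\omega(j+\cdot)$ converges in $C_{\rm loc}(\R,H^{-1/4})$ to a function $\theta$ that is bounded in $L^2$. The limit solves \eqref{vort}, \eqref{fb} on $\R$ and satisfies $\lag\theta,\psi\rag\equiv0$. It suffices to prove that $\theta(0)=0$.

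The velocity $v=K\theta$ is continuous with values in $H^{3/4}$, so $v\otimes v$ is continuous with values in $H^{1/2}$. By the equation,
\begin{equation}\label{reg}
\p_tv-K\dot w\in C(\R,H^{-1/2}).
\end{equation}

\smallskip
{\it Step 3. Observability.} We extend the pairing $\lag\cdot,\cdot\rag$ bilinearly to complex functions. Let $\GG$ be the space of complex trigonometric polynomials $\phi$ with zero mean such that $\mathsf P\phi=0$ and $\lag\theta(t),\phi\rag=0$ for all $t$. It contains $\psi$. Differentiating $\lag\theta,\phi\rag=0$ for $\phi\in\GG$, we get
$$
\lag\theta,K\theta\cdot\nabla\phi\rag=-\int(v\otimes v):\nabla\nabla^\perp\phi\dd x=0 .
$$
By \eqref{reg}, this identity can be differentiated once more. We obtain
\begin{equation}\label{obs}
c_0(t)+\sum_{i=1}^4c_i(t)\dot w_i(t)=0\qquad\text{for a.e. }t,
\end{equation}
where $c_0,\dots,c_4$ are continuous and, for $i\ge1$,
$$
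c_i=\lag\theta,Ke_i\cdot\nabla\phi\rag+\lag e_i,K\theta\cdot\nabla\phi\rag=-\big\lag\theta,(1+\Delta^{-1})(\nabla^\perp e_i\cdot\nabla\phi)\big\rag .
$$
At a point of $D_i+\Z$, only $\dot w_i$ has a jump. Comparing the one-sided limits in \eqref{obs}, we see that $c_i$ vanishes on this dense set, hence everywhere. The operator $1+\Delta^{-1}$ annihilates $Y$. Therefore $\GG$ is invariant under the maps
\begin{equation}\label{maps}
\phi\mapsto(1+\Delta^{-1})(\nabla^\perp e^{i\ell\cdot x}\cdot\nabla\phi),\qquad\ell\in\Z^2,\quad|\ell|=1 .
\end{equation}

\smallskip
{\it Step 4. Saturation.} The map \eqref{maps} sends $e^{ik\cdot x}$ to a multiple of $e^{i(k+\ell)\cdot x}$. This multiple is non-zero exactly when $k$ is not parallel to $\ell$ and $|k+\ell|>1$. Applying the map with $\ell=(1,0)$ to $\psi$, we find that $e^{i(2x_1+x_2)}\in\GG$.

The allowed steps $k\mapsto k+\ell$ connect all lattice points of an open quadrant. They also lead from an open quadrant to any adjacent point $k$ of the axes with $|k|\ge2$, and from there into the next quadrant. Thus $\GG$ contains $e^{ik\cdot x}$ for all $|k|>1$, which means that $\theta(t)\in Y$ for all $t$.

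The nonlinear term vanishes on $Y$, so $\p_t(\theta-w)=-\gamma(\theta-w)$. Since $\theta-w$ is bounded on $\R$, it is zero. In particular, $\theta(0)=w(0)=0$.
\end{proof}

\end{document}
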